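\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\HZ}{\mathrm{H}^0}
\newcommand{\hke}{h_{\mathrm{KE}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1}\ }{\hfill$\square$\medskip}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE UNIFORM CONVERGENCE}
\centerline{\bf OF TSUJI'S ITERATION}

\bigskip
\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} \ We give a short proof of the theorem of Song and Weinkove that Tsuji's iteration converges uniformly, at the rate $(\log m)/m$, to the K\"ahler-Einstein metric of a manifold with ample canonical bundle. In place of peak sections we use one explicit, compactly supported section whose orthogonal projection is an exact multiple of the Bergman kernel. The upper and lower bounds then follow together from Pythagoras' theorem and the basic $L^2$ estimate for $\dbar$.

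\section{Introduction}

By the theorem of Aubin \cite{A} and Yau \cite{Y1}, every compact K\"ahler manifold with ample canonical bundle carries a K\"ahler-Einstein metric of negative scalar curvature. The problem of recovering such metrics from projective embeddings goes back to Yau \cite{Y2}. One answer is provided by Donaldson's work on balanced metrics \cite{Do}, which rests on the asymptotics of the Bergman kernel due to Tian \cite{Ti}, Catlin \cite{C} and Zelditch \cite{Z}.

Another answer is due to Tsuji \cite{Ts}, who iterated the Bergman kernel construction, raising the power of the canonical bundle at each step, and obtained weak convergence. Song and Weinkove \cite{SW} used Tian's peak sections to show that the convergence is uniform, with an explicit rate. Berndtsson \cite{B} gave a proof based on the asymptotic expansion of the Bergman kernel; see Dang and T\^o \cite{DT} for his method and its extension to noncompact manifolds. The purpose of this note is to prove the theorem of Song and Weinkove by a direct computation, using neither peak sections nor the expansion.

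Let us fix notation. Let $X$ be a compact K\"ahler manifold of dimension $n$ with $K_X$ ample, and let $\omega=\frac{\sqrt{-1}}{2\pi}g_{j\ov k}\,dz^j\wedge d\ov{z^k}$ satisfy $\mathrm{Ric}(\omega)=-\omega$. Thus $\omega$ is the curvature form of the metric $\hke=(\det g)^{-1}$ on $K_X$. In local coordinates put
$$dz=dz^1\wedge\cdots\wedge dz^n,\qquad d\lambda=\prod_{j=1}^n\frac{\sqrt{-1}}{2\pi}\,dz^j\wedge d\ov{z^j}.$$
We identify $dz\otimes\ov{dz}$ with $d\lambda$, so that $\hke^{-1}=\omega^n/n!$.

The iteration starts from an arbitrary continuous Hermitian metric $h_{m_0}$ on $K_X^{m_0}$, where $m_0\ge1$. Given $h_m$, take a basis $(\sigma_i)$ of $\HZ(X,K_X^{m+1})$ which is orthonormal for the inner product $\int_X h_m\otimes s\otimes\ov t$, and set
\begin{equation}\label{iteration}
h_{m+1}=c_m\Big(\sum_i\sigma_i\otimes\ov{\sigma_i}\Big)^{-1},\qquad c_m=\frac{(m+n+1)!}{(m+1)!}.
\end{equation}
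As in \cite{SW}, each $h_m$ is understood to be a Hermitian metric, finite at every point. This means that $K_X^m$ has no base points for $m>m_0$. It is automatic when $m_0$ is large, and it is necessary for the estimate below.

The following is Theorem 1 of \cite{SW}.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $X$ and $h_{m_0}$, such that
\begin{equation}\label{estimate}
e^{-\frac{C\log m}{m}}\,\hke\le h_m^{1/m}\le e^{\frac{C\log m}{m}}\,\hke
\end{equation}
for all $m\ge\max(m_0,2)$. In particular, $h_m^{1/m}\to\hke$ uniformly on $X$.
\end{theorem}

The value $m=1$ has to be left out, since there (\ref{estimate}) would say that $h_1=\hke$. We add three remarks on the relation to earlier work.

\begin{enumerate}
\item The induction on $m$ in section 3 is that of \cite{SW} and \cite{B}. In those proofs and in ours, the work lies in estimating the Bergman kernel of $\hke^m$ with relative error $\mathrm{O}(1/m)$. This estimate (Lemma \ref{bergman}) is well known. Our contribution is its proof.

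\item In \cite{SW}, holomorphic peak sections are built from cut-offs on shrinking balls and singular weights, and the opposite bound needs Tian's almost-orthogonality lemma. In \cite{DT}, which draws on Charles \cite{Ch}, one bound comes from peak sections and Laplace's method, and the other from a separate mean value argument. Here both bounds come from the single identity (\ref{pythagoras}). There is no cut-off function and no singular weight in the $\dbar$ estimate, and the solution of the $\dbar$ equation never has to be evaluated at a point.

\item The idea of writing the Bergman kernel of a domain as the projection of a radial bump function is due to Kerzman \cite{K}. Berman, Berndtsson and Sj\"ostrand \cite{BBS} compare local, approximately reproducing kernels with the global one by means of H\"ormander's estimate. Our argument combines these two ideas. The additional observation is that a bump made from the complex hyperbolic potential of a small fixed ball reproduces exactly and is also nearly holomorphic. A comparison with a model of constant curvature is used in a different way, through the Ohsawa-Takegoshi theorem, in \cite{Te}.
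\end{enumerate}

Section 2 contains the estimate for the Bergman kernel, and Theorem \ref{main} is deduced in section 3. We do not discuss the modified iteration for singular metrics, which is also studied in \cite{SW}.

\section{A reproducing section}

From now on we write $h=\hke$. On sections of $K_X^{m+1}$ we use the inner product $\langle s,t\rangle=\int_X h^m\otimes s\otimes\ov t$, and we measure $(0,1)$-forms with the inverse of the matrix $(g_{j\ov k})$. Let $P$ be the orthogonal projection onto $\HZ(X,K_X^{m+1})$. For an orthonormal basis $(s_i)$ of this space, put
$$B_m=\sum_i|s_i|^2_{h^{m+1}}.$$

The only result we quote in the proof of Theorem \ref{main} is the standard $L^2$ estimate (\cite{H}, \cite[Th\'eor\`eme 4.1]{De}), applied to the bundle $(K_X^m,h^m)$, whose curvature is $m\omega$. It states that if $\alpha$ is a $\dbar$-closed $L^2$ form of type $(0,1)$ with values in $K_X\otimes K_X^m$, then $\dbar u=\alpha$ has a solution with $\|u\|^2\le\|\alpha\|^2/m$. Take $\alpha=\dbar f$ for a $C^1$ section $f$ of $K_X^{m+1}$. Then $f-u$ is holomorphic, and so
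\begin{equation}\label{hormander}
\|f-Pf\|^2\le\frac1m\|\dbar f\|^2.
\end{equation}

\begin{lemma}\label{bergman}
There are constants $m_1$ and $C$, depending only on $X$, such that $|B_m-m^n|\le Cm^{n-1}$ on $X$ for all $m\ge m_1$.
\end{lemma}

\begin{proof}
Fix $x\in X$. All constants below depend only on $X$.

We first recall the usual normal coordinates. Take coordinates centered at $x$ with $g_{j\ov k}(0)=\delta_{jk}$, and a holomorphic frame $v$ of $K_X$. Write $|v|_h^2=e^{-\phi}$. By the Einstein equation $\phi_{j\ov k}=g_{j\ov k}$, so the cubic Taylor polynomial of $\phi$ has the form
$$|z|^2+2\,\mathrm{Re}\Big(p(z)+\sum_jq_j(z)\ov{z^j}\Big),$$
where $p$ and the $q_j$ are holomorphic polynomials and each $q_j$ is homogeneous of degree two. After replacing $v$ by $e^pv$ and $z^j$ by $z^j+q_j(z)$, we have
\begin{equation}\label{normal}
\big|\phi-|z|^2\big|\le M|z|^4,\qquad \big|\dbar(\phi-|z|^2)\big|\le M|z|^3
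\end{equation}
on a ball $\{|z|<r\}$ where $\omega$ is uniformly equivalent to the Euclidean metric. Starting from a finite atlas makes $M$ and $r$ independent of $x$. If $s=\hat s\,v^m\otimes dz$ and $t=\hat t\,v^m\otimes dz$ on this ball, then
\begin{equation}\label{local}
h^m\otimes s\otimes\ov t=\hat s\,\ov{\hat t}\,e^{-m\phi}d\lambda,\qquad |s|^2_{h^{m+1}}(x)=|\hat s(0)|^2.
\end{equation}

Next we compare $\phi$ with a hyperbolic potential. Fix $a>\max(2M,r^{-2})$, and on the ball $D=\{a|z|^2<1\}$ define
$$\psi=-\frac1a\log(1-a|z|^2),\qquad w=\psi-\phi.$$
With $\tau=a|z|^2$, we have
$$\frac a2|z|^4\le\psi-|z|^2\le\frac{a|z|^4}{1-\tau},\qquad \dbar(\psi-|z|^2)=\frac{\tau}{1-\tau}\,\dbar|z|^2.$$
Since $(1-\tau)^{-1}=e^{a\psi}$, these combine with (\ref{normal}) to give
\begin{equation}\label{w}
w\ge0,\qquad w+|\dbar w|^2\le C|z|^4e^{2a\psi}\qquad\textrm{on }D.
\end{equation}
We also record the beta integral
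\begin{equation}\label{beta}
I:=\int_De^{-m\psi}d\lambda=\int_0^{1/a}(1-ay)^{m/a}\frac{y^{n-1}dy}{(n-1)!}=\prod_{j=1}^n\frac1{m+ja}.
\end{equation}

Now let $m\ge m_1:=3a$, and define a section of $K_X^{m+1}$ by
$$f=e^{-mw}\,v^m\otimes dz\ \textrm{ on }D,\qquad f=0\ \textrm{ outside }D.$$
It is of class $C^1$, because $e^{-mw}=e^{m\phi}(1-a|z|^2)^{m/a}$. As $\psi$ is radial, (\ref{local}) and the mean value property show that every holomorphic section $s$ satisfies
$$\langle s,f\rangle=\int_D\hat s\,e^{-m\psi}d\lambda=I\,\hat s(0).$$
Hence $\|Pf\|^2=\sum_i|\langle s_i,f\rangle|^2=I^2B_m(x)$, and Pythagoras' theorem gives
\begin{equation}\label{pythagoras}
I-I^2B_m(x)=\big(I-\|f\|^2\big)+\|f-Pf\|^2.
\end{equation}
Since $w\ge0$, the two terms on the right satisfy
\begin{align*}
0\le I-\|f\|^2&=\int_D(1-e^{-mw})\,e^{-m\psi}d\lambda\le m\int_Dw\,e^{-m\psi}d\lambda,\\
0\le\|f-Pf\|^2&\le m\int_D|\dbar w|^2e^{-mw}e^{-m\psi}d\lambda\le m\int_D|\dbar w|^2e^{-m\psi}d\lambda,
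\end{align*}
where the second line uses (\ref{hormander}). Adding these, and using (\ref{w}) and $\psi\ge|z|^2$, we obtain
$$0\le I-I^2B_m(x)\le Cm\int_{\mathbb{C}^n}|z|^4e^{-(m-2a)|z|^2}d\lambda=\frac{Cm\,n(n+1)}{(m-2a)^{n+2}}\le\frac{C'}{m^{n+1}}.$$
Divide by $I^2$. Since $I^{-1}=m^n+\mathrm{O}(m^{n-1})$ by (\ref{beta}), the lemma follows.
\end{proof}

\section{Convergence of the iteration}

It remains to add up the errors made at each step.

\begin{proof}[Proof of Theorem \ref{main}]
Put $u_m=\log(h_m/h^m)$ and $d_m=\sup_X|u_m|$. By (\ref{iteration}) and the Cauchy-Schwarz inequality, at each $x\in X$,
$$c_me^{-u_{m+1}(x)}=\sum_i|\sigma_i|^2_{h^{m+1}}(x)=\sup_{s}\frac{|s|^2_{h^{m+1}}(x)}{\int_Xe^{u_m}\,h^m\otimes s\otimes\ov s},$$
where $s$ runs over the nonzero elements of $\HZ(X,K_X^{m+1})$. Without the factor $e^{u_m}$, the supremum would be $B_m(x)$. It therefore lies between $e^{-d_m}B_m(x)$ and $e^{d_m}B_m(x)$, and so
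$$d_{m+1}\le d_m+\sup_X\big|\log(B_m/c_m)\big|.$$
Since $c_m=m^n+\mathrm{O}(m^{n-1})$, Lemma \ref{bergman} bounds the last term by $A/m$ for all $m$ beyond a threshold, with $A$ and the threshold depending only on $X$. For each of the finitely many smaller $m$ such that $K_X^{m+1}$ has no base points, $B_m$ is positive and continuous. After enlarging $A$, the bound thus holds for all $m\ge m_0$. Summing,
$$d_m\le d_{m_0}+A\sum_{k=m_0}^{m-1}\frac1k\le d_{m_0}+2A\log m.$$
For $m\ge2$ this is at most $C\log m$ with $C=2A+d_{m_0}/\log2$, which is (\ref{estimate}).
\end{proof}

\noindent
{\bf Remark 3.1} \ The rate in (\ref{estimate}) cannot be improved. Let $V=\int_X\omega^n/n!$. Integrating (\ref{iteration}) as in \cite{Ts} and \cite{SW}, and applying Riemann-Roch, we find
$$\frac1V\int_Xe^{u_m-u_{m+1}}\frac{\omega^n}{n!}=\frac{\dim\HZ(X,K_X^{m+1})}{Vc_m}=1-\frac{n(n+2)}{2m}+\mathrm{O}(m^{-2}).$$
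By Jensen's inequality, the average of $u_{m+1}$ exceeds that of $u_m$ by at least $\frac{n(n+2)}{2m}-\mathrm{O}(m^{-2})$. Hence $d_m\ge\frac{n(n+2)}2\log m-C$. A faster rate requires a different choice of the constants $c_m$; see \cite{DT}.

\end{document}
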